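\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\def\B{\mathcal{B}}
\def\bbar{\overline{b}}
\def\ft#1{\tilde{f}_{#1}}
\def\geh{\mathfrak{g}}
\def\La{\Lambda}
\def\la{\lambda}
\def\ol#1{\overline{#1}}
\def\ot{\otimes}
\def\veps{\varepsilon}
\def\vphi{\varphi}
\def\ar#1{\xrightarrow{#1}}
\def\Proof{\noindent\textsl{Proof.}\quad}
\def\qed{~\rule{1mm}{2.5mm}\medskip}
\def\Step#1{\smallskip\noindent\textsl{#1}\quad}

\begin{document}

\title{A Short Proof of the Tensor Product Structure\\
       of Demazure Crystals in Classical Affine Types}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Kuniba, Misra, Okado, Takagi and Uchiyama described a chain of Demazure
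crystals of highest weight $l\La_0$ by tensor products of perfect crystals,
for each of the seven classical affine types. We give one short proof for
all types and levels, including their explicit formulas. It reduces the
theorem to an inspection of the crystal of a single column or letter.
\end{abstract}

\setcounter{section}{-1}

\section{Introduction}

Consider an affine Lie algebra $\geh$ with Weyl group $W$, and the crystal
$\B(\la)$ of an integrable highest weight module of level $l$. To each
$w\in W$ Kashiwara \cite{K} attached a finite subset $\B_w(\la)$, the
crystal of the Demazure module. A perfect crystal $B$ of level $l$ realizes
$\B(\la)$ as a set of paths in $\cdots\ot B\ot B$ \cite{KMN1,KMN2}, and one
asks which paths belong to $\B_w(\la)$.

Kuniba, Misra, Okado, Takagi and Uchiyama \cite{KMOTU} treated $\la=l\La_0$
in the types $A^{(1)}_n$, $B^{(1)}_n$, $D^{(1)}_n$, $A^{(2)}_{2n-1}$,
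$A^{(2)}_{2n}$, $D^{(2)}_{n+1}$ and $C^{(1)}_n$. For their choice of $B$
they found a period $d$, an increasing sequence $w^{(k)}$ in $W$ and
explicit subsets $B^{(j)}_a\subset B$ with
\begin{equation}\label{eq:main}
\B_{w^{(k)}}(\la)=u_{\la_j}\ot B^{(j)}_a\ot B^{\ot(j-1)}
\qquad(k=(j-1)d+a,\ 1\le a\le d).
\end{equation}
Here $u_{\la_j}$ stands for the part of the ground state path beyond
position $j$. Their proof combines the criterion of \cite{KMOU}, a signature
computation of extremal vectors which shows that $w^{(k)}$ increases, and
calculations with the level $l$ crystal operators, type by type.

Later work went towards greater generality. Shimozono \cite{S} extended the
criterion to unequal factors in type $A$. Fourier, Schilling and Shimozono
\cite{FSS} and Schilling and Tingley \cite{ST} proved the analogue of the
case $a=d$ for all perfect Kirillov--Reshetikhin crystals of these types.
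They use the extended affine Weyl group and the classical decomposition of
Demazure modules (see \cite{FL}). Their theorem is in turn the input for
Naoi \cite{N} and Blasiak \cite{Bl}.

Our aim is a direct proof of the theorem of \cite{KMOTU}. It rests on the
fact that if $x\ot y$ begins an $i$-string, then so does $x$. We use this
twice, to pass from a path to its leading tableau, and from that tableau to
its largest column. What is left to check depends neither on $l$ nor on $j$.
The sequence $w^{(k)}$ then increases simply because the sets on the right
of (\ref{eq:main}) do.

For example, let $\geh=A^{(2)}_4$. Then $B$ consists of the weakly
increasing words of length at most $l$ in the alphabet
\[
1\ar{1}2\ar{2}\ol{2}\ar{1}\ol{1},
\]
and the ground state path consists of empty words. The reflections are
applied in the periodic order $r_0,r_1,r_2,r_1,\ldots$, and $B^{(j)}_a$ is
the set of words in the first $a$ letters. So $r_0$ admits the letter $1$ at
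a new position of the path, and each of the next three reflections admits
one more letter there.

The tools have precedents. Lemma \ref{lem:left} is a form of
\cite[Lemma 1]{KMOU} and of an argument in \cite[Proposition 6.2]{ADG}. The
alternative used in Lemma \ref{lem:chain} is standard, see
\cite[Lemma 4.3]{N}. That an end column of a tableau can decide membership
in a Demazure crystal is familiar from standard monomial theory; compare
\cite{L} and \cite[Lemma 9.1]{ADG}. What we add is the observation that
these remarks replace all three parts of the original proof.

Section 1 recalls the background and proves the two lemmas. Section 2 proves
the theorem, and then recovers the extremal vectors and the other highest
weights considered in \cite{KMOTU}. Section 3 comments on the scope of the
method.

\section{Crystals for Demazure modules}

\subsection{Perfect crystal}

Write $I=\{0,\ldots,n\}$ for the Dynkin nodes and $u_\la$ for the highest
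element of $\B(\la)$. Put $\veps(b)=\sum_i\veps_i(b)\La_i$ and
$\vphi(b)=\sum_i\vphi_i(b)\La_i$. Suppose $B$ is perfect of level $l$ and
$\la=\la_0$ is dominant of level $l$. The equations
$\vphi(\bbar_j)=\la_{j-1}$ and $\la_j=\veps(\bbar_j)$ determine elements
$\bbar_j\in B$ and weights $\la_j$. By \cite{KMN1} there are crystal
isomorphisms
\begin{equation}\label{eq:path}
\B(\la_{j-1})\simeq\B(\la_j)\ot B,\qquad
u_{\la_{j-1}}\mapsto u_{\la_j}\ot\bbar_j .
\end{equation}
Through them we identify $\B(\la)$ with $\B(\la_j)\ot B^{\ot j}$ for all $j$.

\subsection{Tensor product rule}

With $(x)_+=\max(x,0)$, our convention is
\begin{equation}\label{eq:rule}
\begin{split}
\ft{i}(x\ot y)&=
\begin{cases}
\ft{i}x\ot y&\text{if }\vphi_i(x)>\veps_i(y),\\
x\ot\ft{i}y&\text{otherwise},
\end{cases}\\
\veps_i(x\ot y)&=\veps_i(x)+(\veps_i(y)-\vphi_i(x))_+ .
\end{split}
\end{equation}
An \emph{$i$-string} is a connected component for the $i$-arrows. We call
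its first element the \emph{head} and its last element the \emph{tail}. For
subsets $X\subset Y$ of a crystal, write
\[
X\lhd_iY\quad\text{if $Y$ is a union of $i$-strings whose heads lie in $X$.}
\]
This implies $Y=F_iX$, where
$F_iX=\bigcup_{p\ge0}\ft{i}^{\,p}X\setminus\{0\}$.

\begin{lemma}\label{lem:left}
If $X\lhd_iY$, then $X\ot D\lhd_iY\ot D$ for any crystal $D$.
\end{lemma}

\Proof
An $i$-arrow either fixes the left factor or moves it along an $i$-arrow, so
$Y\ot D$ is a union of $i$-strings. If $y\ot z\in Y\ot D$ is a head, then
$y$ is a head by (\ref{eq:rule}), and so $y\in X$.
\qed

\subsection{Demazure crystal}

Let $r_i$ be the simple reflections and $\prec$ the Bruhat order. The only
fact about Demazure crystals that we use is Kashiwara's recursion
\cite[Proposition 3.2.3]{K}:
\begin{equation}\label{eq:rec}
\B_1(\la)=\{u_\la\},\qquad
\B_{r_iw}(\la)=F_i\B_w(\la)\quad\text{if }r_iw\succ w.
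\end{equation}

\begin{lemma}\label{lem:chain}
If $\B_w(\la)\lhd_iY$ in $\B(\la)$ and $Y\ne\B_w(\la)$, then $r_iw\succ w$
and $Y=\B_{r_iw}(\la)$.
\end{lemma}

\Proof
We have $Y=F_i\B_w(\la)$. If $r_iw\prec w$, then
$\B_w(\la)=F_i\B_{r_iw}(\la)$ is stable under $F_i$, contrary to
$Y\ne\B_w(\la)$. Hence $r_iw\succ w$, and (\ref{eq:rec}) applies.
\qed

\section{The seven classical cases}

As in \cite{KMOTU}, we take $n\ge4$ for $D^{(1)}_n$, $n\ge3$ for $B^{(1)}_n$
and $A^{(2)}_{2n-1}$, and $n\ge2$ otherwise.

\subsection{Description of the perfect crystals}

We recall the crystals of \cite{KMN2,KKM} in terms of tableaux. Let
$\ol{\geh}$ be the subalgebra with nodes $1,\ldots,n$, and let $C$ be the
$\ol{\geh}$-crystal $B(\ol{\La}_m)$. Its elements are called \emph{columns}.

For $\ol{\geh}=A_n$ any $1\le m\le n$ is allowed. A column is a strictly
increasing $m$-tuple in $\{1,\ldots,n+1\}$, and columns are ordered
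entrywise. An $i$-arrow replaces an entry $i$ by $i+1$, provided $i+1$ is
absent. In the other types $m=1$, a column is a single letter, and $C$ is
ordered by following the arrows of the graph below.
\[
\begin{array}{ll}
C_n:&1\ar{1}\cdots\ar{n-1}n\ar{n}\ol{n}\ar{n-1}\cdots\ar{1}\ol{1}\\[1mm]
B_n:&1\ar{1}\cdots\ar{n-1}n\ar{n}0\ar{n}\ol{n}\ar{n-1}\cdots\ar{1}\ol{1}
\\[1mm]
D_n:&1\ar{1}\cdots\ar{n-2}n-1
\left\{\begin{array}{c}\ar{n-1}n\ar{\ n\ }\\
\ar{\ n\ }\ol{n}\ar{n-1}\end{array}\right\}
\ol{n-1}\ar{n-2}\cdots\ar{1}\ol{1}
\end{array}
\]
A \emph{tableau} of length $s$ is a chain $t_1\le\cdots\le t_s$ in $C$ in
which the letter $0$ is not repeated. It is identified with
$t_s\ot\cdots\ot t_1$, so its largest column is its left factor. These
elements form a connected component $T_s\simeq B(s\ol{\La}_m)$ of
$C^{\ot s}$ \cite{KN}. We write $c^s$ for $c^{\ot s}$ and $\phi$ for the
empty tableau.

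Put $\gamma=2$ for $C^{(1)}_n$, $\gamma=1$ otherwise, and $L=\gamma l$. As a
$\ol{\geh}$-crystal, $B$ is as follows.
\[
\begin{array}{l|l|l|l}
&\geh&\ol{\geh}&B\\ \hline
\rule{0pt}{13pt}\text{irreducible}
&A^{(1)}_n,B^{(1)}_n,D^{(1)}_n,A^{(2)}_{2n-1}&A_n,B_n,D_n,C_n&T_l\\
\rule{0pt}{13pt}\text{reducible}
&A^{(2)}_{2n},D^{(2)}_{n+1},C^{(1)}_n&C_n,B_n,C_n
&T_0\sqcup T_\gamma\sqcup\cdots\sqcup T_L
\end{array}
\]
The coordinates $x_i,x_0,\ol{x}_i$ of \cite{KMOTU} are the multiplicities of
the letters $i,0,\ol{\imath}$. (The letter $0$ counts towards the length.)
From the definition of the $0$-arrows we need three things.

First, there is a permutation $\tau$ of $I$, and one of $B$, with
$\tau\ft{i}=\ft{\tau(i)}\tau$. For $A^{(1)}_n$, promotion of tableaux
realizes $i\mapsto i+1$ modulo $n+1$ \cite{S}, and we take $\tau(i)=i-m$. In
the other irreducible types $\tau$ exchanges the nodes $0,1$ and the
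multiplicities $x_1,\ol{x}_1$. In the reducible types $\tau$ is the
identity.

Second, in the reducible types the $0$-string through $\phi$ is
\begin{equation}\label{eq:zero}
\ol{1}^{\,L}\to\cdots\to\ol{1}^{\,\gamma}\to\phi\to1^\gamma\to
1^{2\gamma}\to\cdots\to1^L .
\end{equation}

Third, let $b_0=\phi$ in the reducible types. In the irreducible types let
$c_0$ be the least column and $b_0=c_0^l$. Then
$\veps(b_0)=\vphi(\tau b_0)=l\La_0$. For $\la=l\La_0$ this gives
\[
\bbar_j=\tau^jb_0,\qquad\la_j=l\La_{\tau^j(0)} .
\]

\subsection{Description of Demazure crystals}

We choose nodes $i_1,\ldots,i_d$ and columns $c_1<\cdots<c_d$. For
$A^{(1)}_n$, start from $c_0=(1,\ldots,m)$ and raise the last entry, one
unit at a time, as far as possible. Then do the same with the entry before
it, and so on. Explicitly, put $m'=n+1-m$ and $d=mm'$. If $a-1=gm'+r$ with
$0\le r<m'$, then
\[
i_a=m-g+r,\qquad c_a=(1,\ldots,m-g-1,\ i_a+1,\ n+2-g,\ldots,n+1).
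\]
For the other types the choice is this.
\[
\begin{array}{l|c|l|l}
\geh&d&i_1,\ldots,i_d&c_1,\ldots,c_d\\ \hline
\rule{0pt}{13pt}B^{(1)}_n,A^{(2)}_{2n-1}&2n-1&1,\ldots,n,n-1,\ldots,1
&2,\ldots,n,\ol{n},\ldots,\ol{1}\\
\rule{0pt}{13pt}D^{(1)}_n&2n-2&1,\ldots,n,n-2,\ldots,1
&2,\ldots,n,\ol{n-1},\ldots,\ol{1}\\
\rule{0pt}{13pt}\text{reducible}&2n&0,1,\ldots,n,n-1,\ldots,1
&1,\ldots,n,\ol{n},\ldots,\ol{1}
\end{array}
\]
Whenever $i_a\ne0$, the columns $c_{a-1}$ and $c_a$ are the head and the
tail of an $i_a$-string. Put $C_a=\{c\in C\mid c\le c_a\}$, with
$C_0=\emptyset$ in the reducible types, and
\[
B_a=\{b\in B\mid\text{every column of $b$ lies in }C_a\},\qquad
b_a=c_a^L\quad(a\ge1).
\]
Finally set
\[
i^{(j)}_a=\tau^j(i_a),\qquad B^{(j)}_a=\tau^jB_a,\qquad
b^{(j)}_a=\tau^jb_a .
\]
In type $A$, the set $B_a$ consists of the tableaux whose first $m-g-1$ rows
are minimal and whose next row has entries at most $i_a+1$. In the other
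types it is given by the vanishing of the coordinates of all letters outside
$C_a$. Thus these are the nodes, sets and elements listed in
\cite[Sections 2--8]{KMOTU}.

For $k\ge1$ write $k=(j-1)d+a$ with $1\le a\le d$, and put
$w^{(k)}=r_{i^{(j)}_a}w^{(k-1)}$, starting from $w^{(0)}=1$. The labels
(II), (III) and (IV$'$) below are those of \cite{KMOTU}.

\begin{theorem}[\cite{KMOTU}]\label{th:main}
Let $\la=l\La_0$. For all $k\ge1$ we have $w^{(k)}\succ w^{(k-1)}$ and
\[
\B_{w^{(k)}}(\la)=u_{\la_j}\ot B^{(j)}_a\ot B^{\ot(j-1)} .
\]
Moreover, with $i=i^{(j)}_a$,
\begin{description}
\item[(II)] $B^{(j)}_0=\{\bbar_j\}$, $B^{(j)}_a=F_iB^{(j)}_{a-1}$ and
$B^{(j)}_d=B$;
\item[(III)] $\langle\la_j,h_i\rangle\le\veps_i(b)$ for every
$b\in B^{(j)}_{a-1}$.
\end{description}
\end{theorem}

\Proof
By definition $B_0=\{b_0\}$ and $b_a\in B_a\setminus B_{a-1}$. Also $B_d=B$,
since $c_d$ is the greatest column.

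\Step{Step 1: if $i=i_a\ne0$, then $C_{a-1}\lhd_iC_a$.}
Arrows go up in the order, so none enters $C_a$ from outside. We must see
that no $i$-arrow leaves $C_a$, and that $C_a\setminus C_{a-1}$ contains no
head.

For letters this is read off the three graphs. An arrow leaving $C_a$ starts
at $c_a$, which is a tail for $i$, or else it is the $n$-arrow
$n-1\to\ol{n}$ of $D_n$ and $i=n-1$. The set $C_a\setminus C_{a-1}$ is
$\{c_a\}$, except that for $i=n$ it is $\{0,\ol{n}\}$ in $B_n$ and
$\{\ol{n},\ol{n-1}\}$ in $D_n$. Each of these letters receives an $i$-arrow.

In type $A$ put $y=m-g$, so that $y\le i$. A column $c\le c_a$ begins with
$1,\ldots,y-1$. Hence an entry $i$ of $c$ lies in row $y$ or below, where
the entries of $c_a$ are at least $i+1$. So no $i$-arrow leaves $C_a$. If
moreover $c\not\le c_{a-1}$, then $c$ has $i+1$ in row $y$. It then contains
$i+1$ but not $i$, and is not a head.

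\Step{Step 2: if $i=i_a\ne0$, then $B_{a-1}\lhd_iB_a$.}
A tableau $b\in B$ of length $s\ge1$ lies in $B_a$ exactly when its largest
column lies in $C_a$, that is, when $b\in C_a\ot C^{\ot(s-1)}$. Step 1 and
Lemma \ref{lem:left} give
\[
C_{a-1}\ot C^{\ot(s-1)}\lhd_iC_a\ot C^{\ot(s-1)} .
\]
This relation survives intersection with $T_s$, which is a union of
$i$-strings. The empty tableau, if present, is an $i$-string by itself and
lies in every $B_a$.

\Step{Step 3: $u\ot B^{(j)}_{a-1}\lhd_iu\ot B^{(j)}_a$, where $u=u_{\la_j}$
and $i=i^{(j)}_a$.}
If $i_a\ne0$, then $i\ne\tau^j(0)$, so
$\veps_i(u)=\vphi_i(u)=\langle\la_j,h_i\rangle=0$. The claim is then Step 2
transported by $\tau^j$.

If $i_a=0$, the type is reducible, $a=1$ and $\tau$ is the identity. Here
$B_0=\{\phi\}$, and $B_1$ is the part of (\ref{eq:zero}) from $\phi$
onwards. Since $\vphi_0(u)=l=\veps_0(\phi)$, rule (\ref{eq:rule}) shows that
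$u\ot\phi$ is a head and that $\ft{0}$ acts on the second factor throughout
$u\ot B_1$. So $u\ot B_1$ is the whole $0$-string of $u\ot\phi$.

In both cases we have also obtained (II) and (III).

\Step{Step 4: conclusion.}
Let $X_k=u_{\la_j}\ot B^{(j)}_a\ot B^{\ot(j-1)}$ and $X_0=\{u_\la\}$. Then
$X_{k-1}=u_{\la_j}\ot B^{(j)}_{a-1}\ot B^{\ot(j-1)}$; for $a=1$ this follows
from (\ref{eq:path}) and $B_d=B$. Step 3 and Lemma \ref{lem:left} give
$X_{k-1}\lhd_iX_k$ with $i=i^{(j)}_a$, and $X_{k-1}\ne X_k$ because
$B_{a-1}\ne B_a$. By Lemma \ref{lem:chain} and induction on $k$, we get
$w^{(k)}\succ w^{(k-1)}$ and $X_k=\B_{w^{(k)}}(\la)$.
\qed

\subsection{Extremal vectors}

In \cite{KMOTU} the inequality $w^{(k)}\succ w^{(k-1)}$ is deduced from a
further condition (IV$'$). We did not need it, but it is part of the
statements there, so we prove it too. Write $\ft{i}^{\max}x$ for the tail of
the $i$-string through $x$, and put $i^{(j)}_{d+1}=i^{(j+1)}_1$.

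\begin{proposition}
Let $1\le a\le d$, $i=i^{(j)}_a$ and $i'=i^{(j)}_{a+1}$. Then
$b^{(j)}_a=\ft{i}^{\max}b^{(j)}_{a-1}$, and
\begin{description}
\item[(IV$'$)] $\veps_{i'}(b^{(j)}_a)=0<\vphi_{i'}(b^{(j)}_a)$; for $a=d$,
also $b^{(j+1)}_0=\ft{i'}^{\,\nu}b^{(j)}_d$ with
$\nu=\langle\la_{j+1},h_{i'}\rangle$.
\end{description}
The element of $\B(\la)$ of weight $w^{(k)}\la$ is
$p_k=u_{\la_j}\ot(b^{(j)}_a)^{\ot j}$.
\end{proposition}

\Proof
By (\ref{eq:rule}), a tensor product of heads is a head, and the tail of its
string is the product of the tails. So for $i_a\ne0$ the distinct elements
$b_{a-1}$ and $b_a$ are the head and the tail of an $i_a$-string. This
leaves the passage from $j$ to $j+1$. In the irreducible types
$\vphi(\tau b_0)=l\La_0$ says that $\tau b_0$ is the lowest element $b_d$ of
$T_l$. Thus $b^{(j)}_d=b^{(j+1)}_0$ and $\nu=0$, and we are in the case just
treated. In the reducible types $b_d,b_0,b_1$ are the head, the midpoint and
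the tail of (\ref{eq:zero}), and $\nu=l$.

Each $p_k$ is therefore a product of heads for the next node $i'$, as is
$p_0=u_\la$. The product of the tails is $p_{k+1}$; when $k=jd$, use
$\ft{i'}^{\max}u_{\la_j}=u_{\la_{j+1}}\ot b^{(j+1)}_1$ from Step 3. Since
$r_{i'}$ exchanges the weights of the two ends of an $i'$-string, the last
claim follows by induction.
\qed

\subsection{Other highest weights}

The symmetries of $B$ carry Theorem \ref{th:main} to every $l\La_i$ in type
$A^{(1)}_n$, and to $l\La_1$ in the other irreducible types. The remarks in
\cite{KMOTU} also list the following cases.

\begin{proposition}
Let $\la=l\La_n$, or also $\la=l\La_{n-1}$ for $D^{(1)}_n$, and take for
$i^{(j)}_1,\ldots,i^{(j)}_d$ the word
\[
\begin{array}{ll}
n,n-1,\ldots,1,0,1,\ldots,n-1&\text{for }C^{(1)}_n,\ D^{(2)}_{n+1},\\
n,n-1,\ldots,1,0,2,\ldots,n-1&\text{for }B^{(1)}_n,\\
z',n-2,\ldots,1,0,2,\ldots,n-2,z'&\text{for }D^{(1)}_n,
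\text{ where }\la_{j-1}=l\La_{z'} .
\end{array}
\]
Define $B^{(j)}_a$ from $\{\bbar_j\}$ by the recursion in (II). Then all
conclusions of Theorem \ref{th:main} hold.
\end{proposition}

\Proof
Let $\la_j=l\La_z$ and $J=I\setminus\{z\}$. As a $J$-crystal, $B$ is
isomorphic to $u_{\la_j}\ot B$, a union of $J$-components of
$\B(\la_{j-1})$. It is thus determined by the weights of its $J$-highest
elements. We find these from the formulas of \cite{KMN2,KKM}. For
$1\le i<n$,
\[
\veps_i=\ol{x}_i+(x_{i+1}-\ol{x}_{i+1})_+ ,
\]
except that $\veps_{n-1}=\ol{x}_{n-1}+x_n$ and
$\veps_n=\ol{x}_{n-1}+\ol{x}_n$ for $D^{(1)}_n$. Further,
$\veps_0=x_1+(x_2-\ol{x}_2)_+$ for $B^{(1)}_n$ and $D^{(1)}_n$, while
$\gamma\veps_0=L-s+2(x_1-\ol{x}_1)_+$ on $T_s$ in the reducible types.

So a $J$-highest element has length $L$ and no letters other than
$n,0,\ol{n}$. For $D^{(1)}_n$ the only one is $\bbar_j$, of $J$-weight
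$l\La_{z'}$. In the other types the remaining condition is
$x_n\le\ol{x}_n$, with equality for $\bbar_j$. The $J$-highest elements are
then $\ft{n}^{\,p}\bbar_j$ for $0\le p\le l$, of $J$-weight
$\gamma p\La_{n-1}$.

Renumber the nodes by $i\mapsto n-i$, after exchanging $n-1$ and $n$ if
$z=n-1$. Then $z$ becomes $0$. For $D^{(1)}_n$, the crystal $B$ becomes
$T_l$ of type $D_n$. For $C^{(1)}_n$, $D^{(2)}_{n+1}$, $B^{(1)}_n$ it
becomes $T_0\sqcup T_\gamma\sqcup\cdots\sqcup T_L$ of type $C_n$, $B_n$,
$D_n$ respectively, and its $0$-string from $\phi$ onwards is as in
(\ref{eq:zero}). (The tableaux of $D_3$ are those of $A_3$ with $m=2$.) In
each case $\bbar_j$ becomes $b_0$.

Steps 1--3 use nothing more, so they apply to each period in the new
numbering, with no need for $\tau$. For $B^{(1)}_n$ one takes $i_1=0$
followed by the word for $D_n$. In the old numbering the words are those
stated, and Step 4 is unchanged.
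\qed

\begin{remark}\rm
The graph of $D_n$ is symmetric in its two branches. So the two nodes of the
fork can be taken in either order in Step 1, which gives the alternative
words mentioned in \cite{KMOTU}.
\end{remark}

\section{Discussion}

Apart from the symmetry $\tau$ and the ground state, the proof of Theorem
\ref{th:main} uses the $0$-arrows only along the single string
(\ref{eq:zero}). It never computes a classical operator on a tableau with
more than one column. This explains why, for these crystals, the sequence
$w^{(k)}$ is independent of $l$: it is read from $C$.

The argument does use that each classical component of $B$ consists of
chains in one small crystal. For a general Kirillov--Reshetikhin crystal the
components are not all of this form, and we do not reprove the more general
theorems of \cite{FSS,ST}. Step 3 also uses that $\la_j$ is a multiple of
one fundamental weight. We make no claim about the conjecture in
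\cite[Section 9]{KMOTU} on arbitrary highest weights.

\begin{thebibliography}{KMOTU}

\bibitem[ADG]{ADG}
S. Assaf, A. Dranowski and N. Gonz\'alez,
Extremal tensor products of Demazure crystals,
Algebr. Represent. Theory \textbf{27} (2024), 627--638.
Numbering as in arXiv:2210.10236.

\bibitem[Bl]{Bl}
J. Blasiak,
The DARK side of generalized Demazure crystals, arXiv:2007.04888.

\bibitem[FL]{FL}
G. Fourier and P. Littelmann,
Tensor product structure of affine Demazure modules and limit constructions,
Nagoya Math. J. \textbf{182} (2006), 171--198.

\bibitem[FSS]{FSS}
G. Fourier, A. Schilling and M. Shimozono,
Demazure structure inside Kirillov--Reshetikhin crystals,
J. Algebra \textbf{309} (2007), 386--404.

\bibitem[KKM]{KKM}
S.-J. Kang, M. Kashiwara and K. C. Misra,
Crystal bases of Verma modules for quantum affine Lie algebras,
Compositio Math. \textbf{92} (1994), 299--325.

\bibitem[KMN1]{KMN1}
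S.-J. Kang, M. Kashiwara, K. C. Misra, T. Miwa, T. Nakashima and
A. Nakayashiki, Affine crystals and vertex models,
Int. J. Mod. Phys. A \textbf{7}, Suppl. 1A (1992), 449--484.

\bibitem[KMN2]{KMN2}
S.-J. Kang, M. Kashiwara, K. C. Misra, T. Miwa, T. Nakashima and
A. Nakayashiki, Perfect crystals of quantum affine Lie algebras,
Duke Math. J. \textbf{68} (1992), 499--607.

\bibitem[K]{K}
M. Kashiwara,
The crystal base and Littelmann's refined Demazure character formula,
Duke Math. J. \textbf{71} (1993), 839--858.

\bibitem[KN]{KN}
M. Kashiwara and T. Nakashima,
Crystal graphs for representations of the $q$-analogue of classical Lie
algebras, J. Algebra \textbf{165} (1994), 295--345.

\bibitem[KMOTU]{KMOTU}
A. Kuniba, K. C. Misra, M. Okado, T. Takagi and J. Uchiyama,
Crystals for Demazure modules of classical affine Lie algebras,
J. Algebra \textbf{208} (1998), 185--215.
Numbering as in arXiv:q-alg/9707014.

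\bibitem[KMOU]{KMOU}
A. Kuniba, K. C. Misra, M. Okado and J. Uchiyama,
Demazure modules and perfect crystals,
Comm. Math. Phys. \textbf{192} (1998), 555--567.
Numbering as in arXiv:q-alg/9607011.

\bibitem[L]{L}
P. Littelmann,
Crystal graphs and Young tableaux,
J. Algebra \textbf{175} (1995), 65--87.

\bibitem[N]{N}
K. Naoi,
Demazure crystals and tensor products of perfect Kirillov--Reshetikhin
crystals with various levels, J. Algebra \textbf{374} (2013), 1--26.

\bibitem[ST]{ST}
A. Schilling and P. Tingley,
Demazure crystals, Kirillov--Reshetikhin crystals, and the energy function,
Electron. J. Combin. \textbf{19}(2) (2012), Paper 4.

\bibitem[S]{S}
M. Shimozono,
Affine type A crystal structure on tensor products of rectangles, Demazure
characters, and nilpotent varieties,
J. Algebraic Combin. \textbf{15} (2002), 151--187.

\end{thebibliography}

\end{document}
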